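\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\usepackage{hyperref}

\DontPrintSemicolon
\SetAlgorithmName{Listing}{Listing}{Listings}
\SetKwProg{Fn}{Procedure}{:}{}
\SetKw{FAIL}{FAIL}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eul}{\mathrm{e}}
\newcommand{\Oh}[1]{\mathcal{O}(#1)}
\newcommand{\RESAMPLE}{\textsc{Resample}}

\title{Local Computation Algorithms for Hypergraph Coloring\\ -- resampling on demand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dorobisz and Kozik proved that, for $\alpha<1/3$ and large $k$, a local computation
algorithm can two-color every $k$-uniform hypergraph whose maximum edge degree $\Delta$
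satisfies $2\eul(\Delta+1)<2^{\alpha k}$, spending polylogarithmic time per query.
We give a short, self-contained proof of this theorem.
The algorithm is a single resampling loop, and the analysis is a single union bound over
labeled trees. It invokes neither the Local Lemma nor the theorem of Moser and Tardos.
The algorithm works whenever $16(\Delta+1)\le 2^{k/3}$, and it answers each query in time
$\Oh{\log n}$.
\end{abstract}

\section{Introduction}

A two-coloring of the vertices of a hypergraph is \emph{proper} if both colors appear in
every edge. By the Local Lemma of Erd\H{o}s and Lov\'asz \cite{EL}, a proper coloring
exists when the edges are large and none of them intersects too many others.
This paper is about revealing such a coloring one vertex at a time, while reading very
little of the hypergraph for each vertex.

Throughout, $H$ is a $k$-uniform hypergraph with $n$ vertices and $m\ge1$ edges.
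Its \emph{maximum edge degree} $\Delta$ is the largest number of other edges that one edge
intersects. We write $D=\Delta+1$. The parameters $k$ and $\Delta$ are constants and $n$
grows. Each vertex lies in at most $D$ edges, so $m=\Oh{n}$.
Distances between edges are measured in the line graph of $H$. Thus at most $D$ edges are
within distance $1$ of a given edge, and at most $D^2$ are within distance $2$.
Logarithms are binary.

\subsection{Local Computation Algorithms}

We work in the model of Rubinfeld, Tamir, Vardi and Xie \cite{RTVX}, in the form used in
\cite{DK23}. The algorithm has random access to the input: it can list the vertices of an
edge and the edges that contain a vertex. It also has random bits, and a memory that is
initially blank and is kept between queries. Each query names a vertex, and the algorithm
must return a color for it before it sees the next query.
It is a \emph{$(t,s,\delta)$-local computation algorithm} (LCA) if it uses time $t(n)$ per
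query and memory $s(n)$, and if, for every sequence of queries, with probability at least
$1-\delta(n)$ all queries are answered in agreement with one proper coloring of $H$.

\subsection{Constructive Local Lemma and LCA}

Algorithms for this problem are usually compared by the largest $\alpha$ for which they
handle all hypergraphs with
\begin{equation}\label{eq:alpha}
   2\eul(\Delta+1)<2^{\alpha k}.
\end{equation}
The case $\alpha=1$ is the condition of the Local Lemma. Beck \cite{Beck} gave the first
polynomial-time algorithm, for small $\alpha$, and Alon \cite{Alon} gave a parallel one.
Moser and Tardos \cite{Moser,MT} reached $\alpha=1$ with the procedure \RESAMPLE{}, which
keeps drawing new colors for the vertices of a monochromatic edge.

The first LCA with polylogarithmic time per query \cite{RTVX} follows Beck's method and
covers $\alpha<1/11$. Its space and time bounds were improved in \cite{ARVX,MRVX}.
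Achlioptas, Gouleakis and Iliopoulos \cite{AGI} simulate \RESAMPLE{} locally. Their
algorithm applies for $\alpha<1/2$, but a query takes time $n^{\beta}$ for some
$\beta=\beta(\alpha)<1$. For polylogarithmic time, Dorobisz and Kozik first reached
$\alpha\approx0.227$ \cite{DK21}, and then every $\alpha<1/3$ \cite{DK23}.

\subsection{Main result}

We give a new proof of the last of these results.

\begin{theorem}[Dorobisz and Kozik \cite{DK23}]\label{thm:main}
Let $\alpha<1/3$ and let $k$ be sufficiently large. Then two-coloring of $k$-uniform
hypergraphs that satisfy \eqref{eq:alpha} admits an LCA with polylogarithmic time per
query, memory $\Oh{n}$, and failure probability $\Oh{1/n}$.
\end{theorem}

The only earlier proof that we know of is the one in \cite{DK23}. Its algorithm grows a
component by three extension rules and an auxiliary search, and then passes the component
to \RESAMPLE{}. Its analysis tracks this growth, case by case, with witness structures that
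have six kinds of nodes. Our algorithm is the single loop in Listing~\ref{alg:query}.
Our witness structures have two kinds of nodes, and they are obtained without any case
analysis.

The new proof also gives slightly better bounds (Theorem~\ref{thm:technical}).
The time per query is $\Oh{\log n}$ instead of $\Oh{\log^2 n}$. The degree condition is
$\Delta+1\le 2^{k/3}/16$, where the technical statement in \cite{DK23} asks for
$\Delta\le 2^{k/3}/192$. We do not improve the exponent $1/3$.
As in \cite{DK23}, the coloring depends on the order of the queries.

\subsection{LOCAL distributed algorithms}

Techniques from the distributed LOCAL model apply to general instances of the Local Lemma,
with bad events of probability $p$ and dependency degree $d$, provided that $pd^{c}<1$ for
a large constant $c$. Under a condition of this kind, Brandt, Grunau and Rozho\v{n}
\cite{BGR} obtain an LCA that makes $\Oh{\log n}$ probes on graphs of bounded degree.
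Recently, Flin, Ghaffari, Halld\'orsson, Maus and Nolin \cite{FGHMN} gave a
$\mathrm{poly}(\log\log n)$-round algorithm for arbitrary degrees, with $c=1000$.
Theorem~\ref{thm:main} concerns one specific problem, but it allows every $c>3$.

\section{Main techniques and ideas of the proof}

Following Beck \cite{Beck}, we make sure that every edge that does not yet contain both
colors keeps at least $\ell$ uncolored vertices, where $\ell$ is roughly $\log D$.
Following \cite{RTVX}, we let the queries decide which vertices are colored first.
In \cite{DK23}, the region to be recolored is determined before \RESAMPLE{} starts, and
most of the effort goes into keeping that region small. We never determine it in advance.
We resample any edge that violates Beck's requirement, and the region grows as a side
effect.

One rule makes this easy to analyze. If the violating edge is disjoint from all
\emph{marked} edges, we mark it and color its whole neighborhood. This gives two kinds of
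steps.
\begin{itemize}
\item A step that marks an edge has found $k-\ell+1$ vertices of one color. Some of them
  were colored in earlier queries and cannot be resampled. However, marked edges are
  disjoint, so no such vertex serves two of these steps. The edge is within distance $2$ of
  the edges marked before it in the same query, if there are any. This leaves $D^2$ choices
  for each of those edges.
\item Any other step is made next to a marked edge, which leaves $D$ choices. Its edge is
  fully colored, so the step has found $\ell$ vertices of one color that it can resample.
\end{itemize}
Long sequences of steps are therefore unlikely when $D^2\ll2^{k-\ell}$ and $D\ll2^{\ell}$.
Both conditions can be met when $D^3\ll2^k$.

Several ingredients come from earlier work. Resampling and witness trees are due to Moser
and Tardos \cite{MT}. Our graph of steps is a variant of the full witness DAG of Haeupler
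and Harris \cite{HH}, and our way of counting random bits is in the spirit of Moser's
compression argument \cite{Moser}. Counting disjoint edges that are linked at bounded
distance goes back to \cite{Beck,Alon}. Resampling only a part of an edge, and coloring the
neighborhood of a recolored region, both appear in \cite{DK21}, which builds on
\cite{CS}. Repairs around well-separated centers are also used in \cite{FGHMN}.
From \cite{DK23} we take the distinction between proposed and accepted colors, and the
observation that only the role of a color has to be known when it is drawn.
Finally, we record the order of the steps by a spanning tree of tight arcs. This is a
standard device of the network simplex method; see Gansner, Koutsofios, North and Vo
\cite{GKNV}.

\section{Main result -- algorithm}\label{sec:algorithm}

From now on we assume that $16D\le2^{k/3}$, and we set
\[
   \ell=\lceil\log(64D)\rceil,\qquad L=\lceil\log(2mn)\rceil .
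\]
Since $64D\le2^{\ell}<128D$ and $D^3\le2^{k-12}$, we have
\begin{equation}\label{eq:parameters}
   D\cdot2^{-\ell}\le\frac1{64}
   \qquad\text{and}\qquad
   D^2\cdot2^{-(k-\ell+1)}\le\frac1{64}.
\end{equation}
In particular, $1\le\ell\le k$.

\subsection{LCA procedure}

Every vertex is \emph{uncolored}, \emph{proposed} or \emph{accepted}. Vertices of the last
two kinds are \emph{colored}. To \emph{draw} a color for a vertex is to give it a fresh,
uniformly random color and the status proposed. Edges can be \emph{marked}, and marks are
never removed. Initially all vertices are uncolored and no edge is marked.

\begin{definition}
An edge is \emph{bad} if it has fewer than $\ell$ uncolored vertices and all its colored
vertices have the same color.
\end{definition}

\begin{algorithm}[ht]
\caption{LCA for uniform hypergraph coloring}\label{alg:query}
\Fn{\textsc{query}$(v)$}{
  \lIf{$v$ is uncolored}{draw a color for $v$}
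  \While{there is a bad edge $f$}{
     $S\gets$ the vertices of $f$ that are not accepted\;
     \If{$f$ is disjoint from all marked edges}{
        mark $f$\;
        add to $S$ the uncolored vertices of all edges that intersect $f$\;
     }
     draw a color for each vertex of $S$\;
     \lIf{this is the $L$-th iteration in the current query}{\FAIL}
  }
  change the status of all proposed vertices to accepted\;
  \Return the color of $v$\;
}
\end{algorithm}

Queries are answered by Listing~\ref{alg:query}. The \emph{run} consists of all calls to
this procedure, up to the first failure if there is one. An iteration of the loop is called
a \emph{step}. The \emph{edge} of the step is $f$. The \emph{color} of the step is the
common color of the colored vertices of $f$ when the step begins. A step is \emph{opening}
if it marks its edge, and \emph{ordinary} otherwise.

Note that a colored vertex is redrawn exactly when it is proposed and belongs to the edge
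of the current step.

\subsection{Basic properties}

\begin{claim}\label{claim:bad}
At any moment, a bad edge has at least $\ell$ vertices that are not accepted, and at least
one of them is proposed.
\end{claim}

\begin{proof}
No edge is bad when a query starts. For the first query this holds because $k\ge\ell$, and
for the later ones because the previous loop has ended. Let $f$ be bad at some moment of a
query. The accepted vertices of $f$ all have the same color, and they are exactly the
vertices of $f$ that were colored when the query started. Since $f$ was not bad then, it
has at least $\ell$ other vertices. Fewer than $\ell$ of these are still uncolored.
\end{proof}

\begin{claim}\label{claim:steps}
The steps of a run have the following properties.
\begin{enumerate}
\item[(a)] The edges of distinct opening steps are disjoint.
\item[(b)] When an ordinary step begins, its edge has at least $\ell$ proposed vertices and
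  intersects an edge marked earlier in the same query.
\item[(c)] The first step of a query is opening. The edge of every later step is within
  distance $2$ of an edge marked earlier in the same query.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is enforced by the condition for marking.

For (b), the edge $f$ of an ordinary step intersects a marked edge $e$, and the step that
marked $e$ left no vertex of $f$ uncolored. By Claim~\ref{claim:bad}, $f$ has at least
$\ell$ proposed vertices. If $e$ had been marked in an earlier query, all vertices of $f$
would be accepted.

For (c), the first step is opening by (b). Its edge contains a proposed vertex, which can
only be the queried vertex $v$. Every other vertex that becomes proposed in this query gets
its first color in an opening step, because the edges of ordinary steps are fully colored.
So, after the first step, every proposed vertex lies in an edge within distance $1$ of an
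edge already marked in this query. By Claim~\ref{claim:bad}, the edge of every later step
contains such a vertex.
\end{proof}

\section{Proof of the main result}

We prove Theorem~\ref{thm:main} in the following more precise form.

\begin{theorem}[technical statement]\label{thm:technical}
Listing~\ref{alg:query} is an $(\Oh{\log n},\Oh{n},1/n)$-LCA for two-coloring of
$k$-uniform hypergraphs with $16(\Delta+1)\le2^{k/3}$.
\end{theorem}

Theorem~\ref{thm:main} follows, since \eqref{eq:alpha} gives
$16(\Delta+1)<4\cdot2^{\alpha k}$, and this is at most $2^{k/3}$ once
$(1/3-\alpha)k\ge2$. The condition $\Delta\le2^{k/3}/192$ of \cite{DK23} also implies ours
when $\Delta\ge1$. (For $\Delta=0$ the edges are disjoint and the problem is trivial.)

\subsection{Running time}

We find bad edges with a stack. Whenever a color is drawn for a vertex, we push the at most
$D$ edges that contain it. To test the loop condition, we pop edges until a bad one appears
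or the stack is empty. No edge is bad when a query starts, and an edge can become bad only
through a draw for one of its vertices. A bad edge that is popped is pushed again during
its own step. Hence every bad edge is on the stack whenever the test begins.

A step draws at most $kD$ colors, so it pushes at most $kD^2$ edges, and each of them is
later inspected in time $\Oh{k}$. The rest of the step only looks at the edges that
intersect $f$. We keep the proposed vertices on a list, so accepting them costs no more
than drawing their colors. A query therefore takes time $\Oh{k^2D^2L}=\Oh{\log n}$.
The memory holds the statuses, the colors, the marks, the stack and the list, so it has
size $\Oh{n}$.

\subsection{Probability of a failure}

The next proposition is the core of the analysis. It is proved in
Section~\ref{sec:witness}.

\begin{proposition}\label{prop:failure}
For every sequence of queries, the run fails with probability at most $1/n$.
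\end{proposition}

\subsection{Correctness}

Given a sequence of queries, append to it one query for every vertex. This does not affect
the answers to the original queries. By Proposition~\ref{prop:failure}, with probability at
least $1-1/n$ the extended run does not fail. It then ends with all vertices colored and no
bad edge, that is, with a proper coloring. Every answer agrees with this coloring, because
accepted colors never change. This proves Theorem~\ref{thm:technical}.

\section{Proof of Proposition \ref{prop:failure}}\label{sec:witness}

Fix a sequence of queries. The \emph{step graph} of a run has a vertex for each step of the
whole run. It has an arc from a step $s$ to a later step $s'$ if
\begin{itemize}
\item the edges of $s$ and $s'$ intersect, or
\item both steps are opening and their edges are at distance $2$.
\end{itemize}
A \emph{cluster} is a connected component of this graph, with directions ignored.
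By Claim~\ref{claim:steps}(b) and (c), all steps of one query lie in one cluster.
So a run that fails has a cluster of at least $L$ steps. We show that this is unlikely.

\subsection{Witness structures}

\begin{definition}\label{def:witness}
A \emph{witness structure of size $t$} is a rooted tree on $t$ nodes, with the children of
each node ordered. Every node carries an edge of $H$, a color, a type (opening or ordinary)
and an integer \emph{height}. The root has height $0$. For every other node $x$:
\begin{itemize}
\item the height of $x$ differs from the height of its parent by exactly $1$;
\item the edge of $x$ is within distance $1$ of the edge of its parent if $x$ is ordinary,
  and within distance $2$ if $x$ is opening.
\end{itemize}
The \emph{gain} of an ordinary node or step is $\ell$, and the gain of an opening one is
$k-\ell+1$. The gain $g(\tau)$ of a witness structure $\tau$ is the sum of the gains of its
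nodes.
\end{definition}

\begin{claim}\label{claim:count}
The sum of $2^{-g(\tau)}$ over all witness structures $\tau$ of size $t$ is at most
$m\,2^{-t}$.
\end{claim}

\begin{proof}
There are at most $4^t$ ordered rooted trees on $t$ nodes. Fix one, and sum over the labels
from the root down. A node other than the root has two possible colors and two possible
heights. It has at most $D$ possible edges if it is ordinary, and at most $D^2$ if it is
opening. By \eqref{eq:parameters}, it contributes a factor of at most
\[
   4\left(D\cdot2^{-\ell}+D^2\cdot2^{-(k-\ell+1)}\right)\le\frac18 .
\]
The root contributes $2m\,(2^{-\ell}+2^{-(k-\ell+1)})\le m/8$.
The total is at most $4^t\cdot m\cdot8^{-t}$.
\end{proof}

\subsection{Events described by witness structures}

\begin{definition}
A witness structure is \emph{satisfied} by a run if its nodes can be identified bijectively
with the steps of some cluster, so that edges, colors and types agree, and so that of any
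two steps with intersecting edges the earlier one has the smaller height.
\end{definition}

\begin{claim}\label{claim:probability}
A witness structure $\tau$ is satisfied with probability at most $2^{-g(\tau)}$.
\end{claim}

\begin{proof}
We use $\tau$ to guess some of the colors before they are drawn. For a vertex $u$, let
$c^u_1,\dots,c^u_{r(u)}$ be the colors of the nodes of $\tau$ whose edges contain $u$,
listed by increasing height, with ties broken in a fixed way. Suppose that a color is about
to be drawn for $u$. Let $j$ be the number of steps begun so far, including the one in
progress if there is one, whose edges contain $u$. If $j<r(u)$, we guess that the color
will be $c^u_{j+1}$. Otherwise we make no guess.

Whether we guess, and what we guess, depends only on $\tau$ and on the past. So each guess
is correct with conditional probability $1/2$. Hence the probability that we make at least
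$g(\tau)$ guesses, and that the first $g(\tau)$ of them are correct, is at most
$2^{-g(\tau)}$. Suppose that $\tau$ is satisfied, and let $K$ be the corresponding cluster.
It suffices to show that all our guesses are correct and that there are at least $g(\tau)$
of them.

\emph{All guesses are correct.} Let $u$ be a vertex with $r(u)>0$. The steps whose edges
contain $u$ are pairwise adjacent in the step graph, so all of them belong to $K$.
Thus $c^u_1,\dots,c^u_{r(u)}$ are the colors of these steps in chronological order.
It follows that we make a guess for a draw for $u$ exactly when the edge of some later step
contains $u$, and that the guess is the color of the first such step $s$. The vertex $u$ is
not redrawn before $s$ begins, and at that moment it has the color of $s$. So the guess is
correct.

\emph{There are enough guesses.} For each step $s\in K$, choose vertices of its edge as
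follows, according to their status when $s$ begins. If $s$ is opening, choose $k-\ell+1$
colored vertices; they exist because the edge is bad. If $s$ is ordinary, choose $\ell$
proposed vertices; they exist by Claim~\ref{claim:steps}(b). For each chosen vertex, charge
to $s$ the last draw for that vertex before $s$. This makes $g(\tau)$ charges in total.
By the previous paragraph, we made a guess for every charged draw.

It remains to check that no draw is charged twice. Suppose that a draw for $u$ is charged
to $s$ and to a later step $s'$. Then $u$ is not redrawn in $s$, although it lies in the
edge of $s$. So $u$ is accepted when $s$ begins, and hence also when $s'$ begins.
For ordinary steps we chose only proposed vertices, so both $s$ and $s'$ are opening.
Their edges share $u$, which contradicts Claim~\ref{claim:steps}(a).
\end{proof}

\subsection{Construction of satisfied witness structures}

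\begin{claim}\label{claim:construction}
If a run has a cluster of $t$ steps, then it satisfies a witness structure of size $t$.
\end{claim}

\begin{proof}
Let $K$ be the cluster. For a function $h\colon K\to\mathbb{Z}$, the \emph{length} of an
arc $s\to s'$ is $h(s')-h(s)$. Call $h$ \emph{admissible} if all arcs of $K$ have length at
least $1$, and call an arc \emph{tight} if its length is exactly $1$. Numbering the steps
chronologically gives an admissible function. Choose an admissible $h$ with as many tight
arcs as possible.

We claim that the tight arcs connect $K$. Otherwise, let $X\ne K$ be a connected component
of the graph of tight arcs on $K$. Among the arcs with exactly one end in $X$, choose one
of minimum length $d$. Then $d\ge2$. On $X$, increase $h$ by $d-1$ if the chosen arc leaves
$X$, and decrease $h$ by $d-1$ if it enters $X$. Only the arcs with exactly one end in $X$
change their lengths, each by $d-1$. So $h$ stays admissible and all tight arcs stay tight.
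The chosen arc becomes tight as well, which is a contradiction.

Take a spanning tree of $K$ made of tight arcs, and choose its root and the order of
children arbitrarily. Label each step with its own edge, color and type, and use the values
of $h$ as heights, shifted so that the root has height $0$. The height condition of
Definition~\ref{def:witness} holds because the arcs of the tree are tight. The distance
condition holds because adjacent steps either have intersecting edges, or are both opening
and have edges at distance $2$. Since $h$ is admissible, this witness structure is
satisfied.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:failure}]
A run that fails has a cluster of at least $L$ steps. By Claim~\ref{claim:construction}, it
satisfies a witness structure of size at least $L$. By Claims~\ref{claim:count}
and~\ref{claim:probability}, the probability of this is at most
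\[
   \sum_{t\ge L}m\,2^{-t}=2m\cdot2^{-L}\le\frac1n. \qedhere
\]
\end{proof}

\end{document}
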